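\documentclass[prl,onecolumn,amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\Y}{\Delta\mathcal{S}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Entropy Fluctuations Attainable in the Relaxation from a Non-Equilibrium Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation theorem for a system relaxing towards equilibrium fixes the odds of opposite values of the relative entropy change $\Y$, but leaves its distribution $p(\Y)$ otherwise free. Here, we determine which distributions can occur. The function $e^{-\Y/2}p(\Y)$, which the fluctuation theorem only requires to be even, must be a mixture of autocorrelations of non-negative measures. This holds for every reversible Markov process, for a levitated oscillator with random initial phase at any damping, and, after a suitable time average, for all microscopically reversible dynamics. Conversely, the levitated oscillator approximates every distribution of this form. From this characterisation we derive in closed form the optimal lower bound on the frequency of negative entropy changes and the optimal upper bound on the probability that they exceed a given size. Both are strictly stronger than the best bounds that follow from the fluctuation theorem. Far from equilibrium, the lower bound decays as $e^{-\langle\Y\rangle/2}$ instead of $e^{-\langle\Y\rangle}$.
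\end{abstract}

\maketitle

\noindent The second law of thermodynamics constrains averages. In a system with few degrees of freedom, individual realisations of a process scatter widely around these averages, and some of them run in the direction forbidden to macroscopic bodies~\cite{Wang}. Fluctuation theorems quantify how rare such events are by comparing each trajectory with its time reverse~\cite{EvansSearles,Seifert}. A relation of this kind is a symmetry. It determines the negative half of a distribution from the positive half, but it leaves the shape of the positive half open. Whether a given class of physical processes can use all of this freedom is a separate question.

For the relaxation from a non-equilibrium steady state, Gieseler, Quidant, Dellago and Novotny showed with a levitated nanoparticle that the relative entropy change obeys a detailed fluctuation theorem~\cite{Gieseler}. Later work provided the steady states of driven particles~\cite{Gieseler15}, exact relaxation statistics at low friction~\cite{SalazarLira}, and tests of finer symmetries for arbitrary initial states~\cite{Hoang}. The consequences of the symmetry itself are by now known in optimal form. They include bounds on the variance~\cite{MerhavKafri}, on the precision of currents~\cite{Hasegawa,Timpanaro}, and on the frequency of negative events~\cite{MerhavKafri,Salazar21}, the last of which was recently extended to quantum trajectories~\cite{Salazar26}. Large negative events obey an exponential bound~\cite{Jarzynski08}, whose saturation by driven systems has also been studied~\cite{Cavina,Maillet,Miller}. Restrictions peculiar to relaxation are known for the mean entropy production~\cite{Shiraishi}. However, to our knowledge, the distributions that relaxation can produce have not been characterised.

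Here, we show that the fluctuation theorem of Ref.~\cite{Gieseler} is one consequence of a stronger law: a relaxation observed for a finite time has the statistics of a mixture of relaxations that have run to completion. We also prove the converse, so that the set of attainable distributions is known exactly, up to taking limits. We then solve two extremal problems on this set and obtain optimal bounds on how often, and by how much, the relative entropy change can be negative. The work is theoretical, and all proofs are given in the Supplementary Information.

The example to keep in mind is a particle of mass $m$ in a harmonic trap,
\begin{equation}\label{eq:Langevin}
\ddot x+\Gamma_0\dot x+\Omega_0^2x=\sqrt{2\Gamma_0k_BT_0/m}\;\xi(t),
\end{equation}
with friction $\Gamma_0>0$, bath temperature $T_0=1/k_B\beta_0$, unit white noise $\xi$, and energy $E=m(\dot x^2+\Omega_0^2x^2)/2$. More generally, let $u_t$ be the state of a system with equilibrium distribution $\rho_{\rm eq}\propto e^{-\beta_0E}$. A drive prepares the distribution $\rho_{\rm ss}=e^{f}\rho_{\rm eq}$, where $f$ is finite, and is switched off at $t=0$. Trajectories then occur with their equilibrium probability multiplied by $e^{f(u_0)}$. This is automatic for Markov dynamics, and for a bath with memory it is our assumption on the preparation. With the released heat $Q=E(u_0)-E(u_t)$ and $\phi=-\ln\rho_{\rm ss}$, the relative entropy change is
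\begin{equation}\label{eq:Y}
\Y=\beta_0Q+\phi(u_t)-\phi(u_0)=f(u_0)-f(u_t).
\end{equation}
If the dynamics is microscopically reversible and $f$ is even in the momenta, its distribution satisfies~\cite{EvansSearles,Seifert,Gieseler}
\begin{equation}\label{eq:FT}
p(-s)=e^{-s}p(s).
\end{equation}
We write distributions as densities, but allow them to contain point masses.

The simplest situation is a \emph{complete relaxation}, in which the system has forgotten its initial state. Then $u_0$ and $u_t$ are independent samples of $\rho_{\rm ss}$ and $\rho_{\rm eq}$. If $\mu$ denotes the equilibrium distribution of $f$, the resulting distribution $p_\mu$ of $\Y$ is given, for any test function $h$, by
\begin{equation}\label{eq:complete}
\int h\,dp_\mu=\iint h(l-l')\,e^{l}\mu(dl)\,\mu(dl'),\qquad \int\mu(dl)=\int e^{l}\mu(dl)=1 .
\end{equation}
We denote by $\C$ the set of all mixtures $p=\int\lambda(dz)\,p_{\mu_z}$ of such distributions, where $\lambda$ is a probability measure. Equivalently, $\C$ consists of the probability distributions of the form
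\begin{equation}\label{eq:main}
e^{-s/2}p(s)=\int\lambda(dz)\int dl\;\nu_z(l+s)\,\nu_z(l),\qquad \nu_z\ge0 .
\end{equation}
Our main result is that \emph{the distribution of $\Y$ belongs to $\C$ in each of the following cases}.
\begin{enumerate}
\item[(i)] The dynamics is a continuous-time Markov process that satisfies detailed balance without momentum reversal. The initial state and the time $t$ are arbitrary.
\item[(ii)] The dynamics is given by Eq.~\eqref{eq:Langevin} and $\rho_{\rm ss}$ depends only on the energy, so that the initial phase is random. The friction and the time $t$ are arbitrary.
\item[(iii)] The dynamics is microscopically reversible, $f$ is even in the momenta, and $p$ is averaged over $t$ with the weight $e^{-t/\tau_0}/\tau_0$ on $t\ge0$, or $2(1-t/\tau_0)/\tau_0$ on $0\le t\le\tau_0$. The time $\tau_0>0$ is arbitrary.
\end{enumerate}
Case (i) covers overdamped motion in any confining potential and thermal master equations. It also covers the energy diffusion used in Ref.~\cite{Gieseler} to describe both of its experiments. Case (ii) needs no low-friction approximation. Case (iii) assumes nothing beyond the hypotheses of Eq.~\eqref{eq:FT}, and it only requires that the histograms be averaged over time with suitable weights.

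An autocorrelation is even, so Eq.~\eqref{eq:main} contains the fluctuation theorem. It also has a non-negative Fourier transform, which gives the further relations
\begin{equation}\label{eq:Fourier}
\big\langle e^{-\Y/2}\cos(k\,\Y)\big\rangle\ge0\qquad\text{for all real }k .
\end{equation}
A distribution concentrated on two values $\pm b\ne0$ violates Eq.~\eqref{eq:Fourier} at $k=\pi/b$. These are precisely the distributions that saturate the lower bounds of Refs.~\cite{MerhavKafri,Timpanaro,Salazar21}.

The condition $p\in\C$ cannot be strengthened. \emph{The set $\C$ is closed under weak limits, and for any fixed $\Gamma_0>0$ every member of $\C$ is a weak limit of distributions arising in case (ii).} The same is true of cases (i) and (iii). Moreover, the initial states needed in case (ii) can be chosen as steady states of an energy-dependent feedback. A single levitated particle therefore exhausts the entropy statistics of all three classes.

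In the following, we derive two optimal bounds for $p\in\C$. The first concerns the frequency of apparent violations of the second law at a given mean,
\begin{equation}
V=\Pr(\Y<0)+\tfrac12\Pr(\Y=0),\qquad \sigma=\langle\Y\rangle .
\end{equation}
Salazar showed that Eq.~\eqref{eq:FT} implies $V\ge1/(1+e^{b})$, where $b\tanh(b/2)=\sigma$, with equality only for the two-point distribution~\cite{Salazar21,Salazar26}. For $0<\sigma<\infty$ we find instead
\begin{equation}\label{eq:floor}
V\;\ge\;\frac{1+a-e^{-a}-\sigma/2}{2(a+\sinh a)}\;\ge\;e^{-1-\sigma/2},
\qquad\text{where}\quad \sigma=\frac{2(a\cosh a-\sinh a)}{a+\sinh a}
\end{equation}
defines $a>0$ uniquely. The first inequality is an equality for the complete relaxation with $\mu(dl)\propto(1+e^{-l})\,dl$ on $[-a,a]$, which the oscillator approaches at long times. This distribution obeys Eq.~\eqref{eq:FT} and is continuous, so the new bound is strictly larger than the old one at every $\sigma$.

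Near equilibrium the bound behaves as $1/2-\sqrt{\sigma/12}$, compared with $1/2-\sqrt{\sigma/8}$. Far from equilibrium it behaves as $(2/e)\,e^{-\sigma/2}$, compared with $e^{-\sigma}$. At $\sigma\approx3.1$, for instance, $V$ must be at least $9.2\%$, whereas the fluctuation theorem would allow $3.5\%$. Read in reverse, Eq.~\eqref{eq:floor} states that $\sigma\ge2\ln(1/V)-2$. To leading order, making negative events rare thus costs twice the mean relative entropy change that the symmetry demands.

The second bound concerns the size of the negative events and needs no knowledge of the mean. For $y>0$, Eq.~\eqref{eq:FT} gives $\Pr(\Y\le-y)\le e^{-y}\Pr(\Y\ge y)$ and hence $\Pr(\Y\le-y)\le1/(1+e^{y})$. This sharpens the familiar bound $e^{-y}$~\cite{Jarzynski08} and is again saturated by a two-point distribution. For $p\in\C$ the optimal bound is
\begin{equation}\label{eq:ceiling}
\Pr(\Y\le-y)\;\le\;\frac{R}{1+R},\qquad
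R=e^{-ny/2}\,\frac{\sin[(n-1)\theta/2]}{\sin[(n+1)\theta/2]},\qquad
\theta=\arccos e^{-y/2},\quad n=\Big\lfloor\frac{\pi}{\theta}\Big\rfloor .
\end{equation}
Equality holds for a complete relaxation in which $f$ takes $n$ values with spacing $y$. For the oscillator, these values are assigned to $n$ energy shells.

Since $n\ge2$ and $n\theta\le\pi$, one has $R<e^{-y}$ for every $y$, so the improvement is always strict. For $y\ge\ln4$ the bound is simply $1/(1+e^{y/2})^2$, which approaches the old one in ratio as $y\to\infty$. At $y=\ln4$ it equals $1/9$ instead of $1/5$, and at $y=\ln2$ it equals $1/5$ instead of $1/3$. For small $y$ it behaves as $1/2-\pi\sqrt y/8$ instead of $1/2-y/4$. The fluctuation theorem would let almost half of all runs fall below a small negative threshold. In a relaxation, a fraction of order $\sqrt y$ of the runs is always missing from this half.

Both bounds refer to quantities that have already been measured. For the feedback-cooled state of Ref.~\cite{Gieseler}, $\Y$ is proportional to $E(u_t)^2-E(u_0)^2$, so $V$ is the fraction of runs that end with less energy than they started with. For an initial Gibbs state at reciprocal temperature $\beta$, one has $\Y=(\beta_0-\beta)Q$. Equations~\eqref{eq:floor} and \eqref{eq:ceiling} then bound the probability that heat flows from cold to hot, beyond what the exchange fluctuation theorem~\cite{JW} implies.

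Some restriction of the kind made in (i)--(iii) is necessary. Let $f$ exceed a constant by $y$ wherever the potential energy of the oscillator is larger than its kinetic energy, and equal that constant elsewhere. This state is even in the momentum, so Eq.~\eqref{eq:FT} holds. For $\Gamma_0/\Omega_0\to0$, a quarter period exchanges the two energies, and $\Y$ takes only the values $\pm y$. At this instant both of our bounds fail for sufficiently small friction, although they hold after the time average (iii). For the dynamics~\eqref{eq:Langevin}, a violation at a fixed time therefore certifies that the initial phase was not random.

In conclusion, we have replaced the fluctuation theorem for the relative entropy change by a condition that is necessary and, up to limits, sufficient in three broad classes of relaxation. It excludes the distributions that saturate the known bounds on negative events, and it yields the optimal bounds that take their place. The results concern $\Y$ and not the total entropy production. They include quantum systems whose populations obey a master equation with detailed balance. Whether coherent quantum dynamics can leave the set $\C$ even after the time average (iii) remains open.

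\newpage
\section*{Supplementary Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{1. Mixtures of complete relaxations}

We first check that the two descriptions of $\C$ agree. Setting $\nu=e^{l/2}\mu$ in Eq.~\eqref{eq:complete} gives Eq.~\eqref{eq:main}. Conversely, let $\nu\ge0$ be a non-zero measure and put $Z_\pm=\int e^{\pm l/2}\nu(dl)$. The autocorrelation of $\nu$, multiplied by $e^{s/2}$, has total mass $Z_+Z_-$. If this mass is finite, the measure equals $Z_+Z_-\,p_\mu$, where $\mu$ is $e^{-l/2}\nu/Z_-$ translated by $-\ln(Z_+/Z_-)$. Thus every probability distribution of the form \eqref{eq:main} is a mixture of distributions $p_\mu$.

Now put $F=f(u_0)$ and $F'=f(u_t)$, so that
\begin{equation}
\langle h(\Y)\rangle=\langle e^{F}h(F-F')\rangle_{\rm eq}.
\end{equation}
Suppose that, in equilibrium, $(F,F')$ has the law of a pair that is \emph{conditionally independent and identically distributed} given some variable $z$. Let $P(dz)$ be the law of $z$ and $\kappa_z$ the common conditional law. The number $c_z=\int e^{l}\kappa_z(dl)$ is positive and has mean $\langle e^F\rangle_{\rm eq}=1$, so it is almost surely finite. Let $\mu_z$ be $\kappa_z$ translated by $-\ln c_z$. Then
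\begin{equation}
\langle h(\Y)\rangle=\int P(dz)\iint e^{l}h(l-l')\,\kappa_z(dl)\kappa_z(dl')=\int c_zP(dz)\int h\,dp_{\mu_z}.
\end{equation}
Since $\lambda=c_zP$ is a probability measure, $p\in\C$. It remains to find $z$ in each of the three cases.

\emph{Case (i).} Take $z=u_{t/2}$. By the Markov property, $u_0$ and $u_t$ are independent given $z$. By detailed balance, both are distributed according to the propagator over the time $t/2$ started at $z$. This factorisation is the standard one behind the reflection positivity of reversible processes~\cite{Klein}.

\emph{Case (ii).} The midpoint argument fails here, because the backward half of the trajectory starts with reversed momentum. We use canonical correlations~\cite{Hotelling} instead. In equilibrium, $w=\sqrt{\beta_0m}\,(\Omega_0x,\dot x)$ is a standard Gaussian vector with $|w|^2=2\beta_0E$, and $(w_0,w_t)$ is jointly Gaussian. Write the singular value decomposition of the cross-covariance as $\langle w_0w_t^{\sf T}\rangle_{\rm eq}=O_1\Lambda O_2^{\sf T}$, with $O_1,O_2$ orthogonal and $\Lambda$ diagonal. The entries of $\Lambda$ are correlation coefficients and lie in $[0,1]$. Comparing covariances shows that $(O_1^{\sf T}w_0,\,O_2^{\sf T}w_t)$ has the same law as
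\begin{equation}
\big(\Lambda^{1/2}z+(1-\Lambda)^{1/2}\zeta,\;\;\Lambda^{1/2}z+(1-\Lambda)^{1/2}\zeta'\big),
\end{equation}
where $z,\zeta,\zeta'$ are independent standard Gaussian vectors. These two vectors are independent and identically distributed given $z$. Since $f$ depends only on $|w|$, the orthogonal matrices do not change $F$ and $F'$. Only Gaussianity was used, so the argument also applies to a linear bath with memory.

\emph{Case (iii).} Let the equilibrium process be stationary with measurable paths. Microscopic reversibility and the evenness of $f$ imply that $(f(u_0),f(u_t))$ and $(f(u_t),f(u_0))$ have the same equilibrium law for every $t$. Draw two times $\tau,\tau'$ independently from a common distribution, and independently of the trajectory. For fixed values of these times, stationarity and the symmetry just stated show that $(f(u_\tau),f(u_{\tau'}))$ has the law of $(f(u_0),f(u_{|\tau-\tau'|}))$. On the other hand, $f(u_\tau)$ and $f(u_{\tau'})$ are independent and identically distributed given the whole trajectory, which we take as $z$. Hence $p$, averaged over $t=|\tau-\tau'|$, lies in $\C$. Exponential times with mean $\tau_0$ give the first weight in (iii), and uniform times on $[0,\tau_0]$ give the second.

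Finally, Eq.~\eqref{eq:Fourier} follows from
\begin{equation}
\big\langle e^{-(1/2+ik)\Y}\big\rangle=\int\lambda(dz)\,\Big|\int e^{(1/2+ik)l}\mu_z(dl)\Big|^2 .
\end{equation}

\subsection*{2. The converse}

\emph{The set $\C$ is closed.} To each $\mu$ associate the image $M$ of $\frac12(1+e^l)\mu(dl)$ under $v=e^l/(1+e^l)$. This is a one-to-one correspondence with the probability measures on $(0,1)$ of mean $1/2$, and
\begin{equation}\label{eq:M}
\int h\,dp_\mu=4\iint v(1-v')\,h\!\left(\ln\frac{v(1-v')}{v'(1-v)}\right)M(dv)M(dv').
\end{equation}
Let $h$ be continuous with compact support, and set the integrand to zero on the boundary of the unit square. The integrand is then continuous. Indeed, the prefactor vanishes at $(0,0)$ and $(1,1)$, and the logarithm diverges at all other boundary points. The right-hand side of Eq.~\eqref{eq:M} is therefore a continuous function on the compact set $\mathcal M$ of probability measures on $[0,1]$ with mean $1/2$.

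Suppose that $p_j\in\C$ converge weakly to a probability distribution $p$ on the real line. Along a subsequence, their mixing measures converge to a probability measure $\lambda$ on $\mathcal M$. Then $\int h\,dp$ is the $\lambda$-average of the right-hand side of Eq.~\eqref{eq:M}. Letting $h$ increase to $1$ gives
\begin{equation}
1=\int\lambda(dM)\,\Big[2\int_{(0,1)}v\,dM\Big]\Big[2\int_{(0,1)}(1-v)\,dM\Big].
\end{equation}
Each bracket is at most $1$, so both equal $1$ for almost every $M$. Such an $M$ has no mass at $0$ or $1$, and hence $p\in\C$.

\emph{Reduction to finite mixtures.} Let $p=\int\lambda(dz)p_{\mu_z}$ and draw $z_1,z_2,\dots$ independently from $\lambda$. By the law of large numbers, applied to a countable convergence-determining family of test functions, $J^{-1}\sum_{j\le J}p_{\mu_{z_j}}$ converges weakly to $p$ almost surely. For a single $\mu$, choose functions $g_j$ with finitely many values such that $g_j(l)\to l$ and $g_j(l)\le\max(l,0)$. For bounded continuous $h$, dominated convergence gives
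\begin{equation}
\frac{\iint h\big(g_j(l)-g_j(l')\big)e^{g_j(l)}\mu(dl)\mu(dl')}{\int e^{g_j}d\mu}\longrightarrow\int h\,dp_\mu .
\end{equation}
The left-hand side is the average of $h$ in a complete relaxation with a finitely supported measure. It therefore suffices to approximate finite mixtures $\sum_j\lambda_jp_{\mu_j}$ in which every $\mu_j$ has finite support.

\emph{Construction.} Divide the energy axis into intervals $I_j$ of equilibrium probability $\lambda_j$. Let $\ell_j$ be a step function of period $1$ whose values over one period have the distribution $\mu_j$. For $\varepsilon>0$ put
\begin{equation}
f(E)=\ell_j(E/\varepsilon)-\ln N_\varepsilon\qquad(E\in I_j),
\end{equation}
where $N_\varepsilon$ normalises $\rho_{\rm ss}$. For $t>0$ and $\Gamma_0>0$, the Gaussian vector $(w_0,w_t)$ is non-degenerate, so the initial and final energies $(E_0,E_t)$ have a joint density.

If $K$ is integrable and $H$ is bounded with period $1$ in both arguments, then $\iint K(E,E')H(E/\varepsilon,E'/\varepsilon)\,dE\,dE'$ tends to $\iint K$ times the mean of $H$ as $\varepsilon\to0$. This is clear when $K$ is the indicator of a rectangle, and it extends to all $K$ by approximation in $L^1$. Applying it on each $I_j\times I_{j'}$ yields $N_\varepsilon\to1$ and
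\begin{equation}
\lim_{\varepsilon\to0}\langle h(\Y)\rangle=\sum_{j,j'}\Pr\nolimits_{\rm eq}(E_0\in I_j,\,E_t\in I_{j'})\iint h(l-l')\,e^l\mu_j(dl)\mu_{j'}(dl').
\end{equation}
As $t\to0$, the probabilities tend to $\lambda_j\delta_{jj'}$, because the paths are continuous and $E_0$ has no point masses. The right-hand side thus tends to $\sum_j\lambda_j\int h\,dp_{\mu_j}$. Since weak convergence is metrisable, a diagonal sequence completes the proof.

We used only that $(E_0,E_t)$ has a density and that $E_t\to E_0$. The proof therefore also applies to the time averages (iii), with $\tau_0\to0$. It applies as well to the energy diffusion of Ref.~\cite{Gieseler}, which belongs to case (i) and is the law of $|w|^2/2\beta_0$ for an isotropic planar Ornstein--Uhlenbeck process $w$.

\emph{Steady states.} The function $f$ is bounded. We can make it smooth, and constant at large $E$, by changing it on a set of arbitrarily small equilibrium probability and renormalising. This changes $p$ arbitrarily little in total variation. Now add to Eq.~\eqref{eq:Langevin} the feedback force $m\Gamma_0k_BT_0f'(E)\,\dot x$. For $\rho=e^{f}\rho_{\rm eq}$, the Hamiltonian part of the Kramers equation vanishes because $\rho$ is a function of $E$. The dissipative current is proportional to
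\begin{equation}
\big[1-k_BT_0f'(E)\big]\dot x\rho+\frac{k_BT_0}{m}\,\partial_{\dot x}\rho=0 .
\end{equation}
Thus $e^f\rho_{\rm eq}$ is an exact steady state, of a type familiar from the theory of random vibrations~\cite{Caughey}.

\emph{Long times.} For the optimality of the two bounds a simpler construction suffices. Let $\mu$ have bounded support, let $\ell$ be its quantile function, and put $f(E)=\ell(1-e^{-\beta_0E})$. The argument of $\ell$ is uniform in equilibrium, so $f$ has the distribution $\mu$. As $t\to\infty$, the Gaussian law of $(w_0,w_t)$ converges in total variation to the product of its marginals. Hence $p\to p_\mu$ in total variation, and the mean converges because $\Y$ is bounded. The same holds for the energy diffusion, and for the averages (iii) as $\tau_0\to\infty$.

\subsection*{3. Frequency of negative events}

We prove Eq.~\eqref{eq:floor}. For a complete relaxation, $1-V$ is the area under the receiver operating characteristic for distinguishing $\rho_{\rm ss}$ from $\rho_{\rm eq}$~\cite{Reid}, and $\sigma$ is their symmetrised relative entropy. Khajavi and Kuh bounded this area in terms of the one-sided relative entropies~\cite{Khajavi}. We use the same kind of variational formulation for the symmetrised quantity.

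Let $r(v)$ be the non-increasing function on $(0,1)$ for which $\ln r$ has the distribution $\mu$ when $v$ is uniform. Then $\int r\,dv=1$. Under $p_\mu$ we have $\Y=\ln r(v)-\ln r(v')$, where $(v,v')$ has the density $r(v)$ on the unit square. If $\Y<0$ then $v'<v$, and if $\Y>0$ then $v'>v$. On the set where $\Y=0$ the density is symmetric in $v$ and $v'$, so half of its mass has $v'<v$. Consequently,
\begin{equation}
V=\Pr(v'<v)=\int_0^1v\,r\,dv,\qquad \sigma=\int_0^1\psi(r)\,dv,\qquad\psi(r)=(r-1)\ln r .
\end{equation}
The function $\psi$ is strictly convex, with $\psi'(r)=\ln r+1-1/r$.

Fix $a>0$, put $N=2(a+\sinh a)$, and let $\mu_a(dl)=(1+e^{-l})\,dl/N$ on $[-a,a]$. Both normalisations in Eq.~\eqref{eq:complete} hold. The corresponding function $r_a$ takes the value $e^l$ at $v=\mu_a([l,a])=(a-l+e^{-l}-e^{-a})/N$. Therefore
\begin{equation}\label{eq:EL}
Nv+\psi'(r_a(v))=1+a-e^{-a}\qquad\text{for all }v\in(0,1).
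\end{equation}
By convexity,
\begin{equation}
Nv\,r+\psi(r)\ge Nv\,r_a+\psi(r_a)+(1+a-e^{-a})(r-r_a).
\end{equation}
The last term integrates to zero, which leaves
\begin{equation}\label{eq:linear}
NV+\sigma\ge NV_a+\sigma_a ,
\end{equation}
where $V_a$ and $\sigma_a$ are the values for $\mu_a$. This inequality is linear in $p$, so it holds for all mixtures and hence throughout $\C$. Exchanging the averages is legitimate because $\langle e^{-\Y}\rangle=1$ controls the negative part of $\Y$.

Direct integration gives
\begin{equation}
\sigma_a=\frac2N\int_{-a}^al\sinh l\,dl=\frac{2(a\cosh a-\sinh a)}{a+\sinh a},\qquad
\int_0^1r_a\ln r_a\,dv=\frac1N\int_{-a}^al(e^l+1)\,dl=\frac{\sigma_a}2 .
\end{equation}
Multiplying Eq.~\eqref{eq:EL} by $r_a$ and integrating, we obtain $NV_a=1+a-e^{-a}-\sigma_a/2$. Furthermore,
\begin{equation}
\frac{d\sigma_a}{da}=2\,\frac{a^2\sinh a+(\sinh a-a)(1+\cosh a)}{(a+\sinh a)^2}>0,
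\end{equation}
and $\sigma_a$ runs from $0$ to $\infty$. There is thus a unique $a$ with $\sigma_a=\sigma$. For this $a$, Eq.~\eqref{eq:linear} reads $V\ge V_a$, with equality for $p_{\mu_a}$. This is the first inequality in Eq.~\eqref{eq:floor}.

For the second inequality, regard $r_a$ as a probability density on $(0,\infty)$ with mean $V_a$. Its relative entropy with respect to the exponential density of the same mean is $\sigma_a/2+1+\ln V_a$, and this is non-negative.

The limits quoted in the main text follow from $\sigma_a\simeq a^2/3$ and $\frac12-V_a\simeq a/6$ for $a\to0$, and from $\sigma_a=2(a-1)+o(1)$ and $V_a\simeq2e^{-a}$ for $a\to\infty$.

\subsection*{4. Size of negative events}

We prove Eq.~\eqref{eq:ceiling}. Put $q=e^{-y/2}=\cos\theta$, with $0<\theta<\pi/2$, and $\gamma=R/(1+R)$. For weights $\nu_i\ge0$ at finitely many distinct points $l_i$, define
\begin{equation}
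A=\sum_{l_j-l_i\ge y}\nu_i\nu_j\,e^{-(l_j-l_i)/2},\qquad
B=\sum_{i,j}\nu_i\nu_j\cosh\frac{l_i-l_j}2=Z_+Z_- .
\end{equation}
By Section~1, $A/B$ equals $\Pr(\Y\le-y)$ for the complete relaxation associated with $\nu$.

\emph{Reduction to finitely many points.} It suffices to prove $A\le\gamma B$. With $\nu=e^{l/2}\mu$, this says that
\begin{equation}\label{eq:hom}
\iint_{l'-l\ge y}e^l\mu(dl)\mu(dl')\le\gamma\int d\mu\int e^l\,d\mu
\end{equation}
for every finitely supported $\mu\ge0$. By monotone convergence, Eq.~\eqref{eq:hom} then holds for countable supports. Given a general $\mu$ as in Eq.~\eqref{eq:complete}, round $l$ down to a multiple of $\eta=y/J$, where $J$ is a positive integer. Rounding preserves the relation $l'-l\ge y$, does not increase $e^l$, and lowers it by at most a factor $e^{\eta}$. Hence $\Pr(\Y\le-y)\le e^{\eta}\gamma$ under $p_\mu$. Letting $J\to\infty$ and averaging over $\mu$ gives the bound on all of $\C$.

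\emph{Reduction to a lattice.} We adapt the weight-shifting argument of Motzkin and Straus~\cite{Motzkin}. Suppose that two occupied points satisfy $0<|l_i-l_j|<y$, and replace $(\nu_i,\nu_j)$ by $(\nu_i+\delta,\nu_j-\delta)$. The form $A$ contains no term in $\nu_i^2$, $\nu_j^2$ or $\nu_i\nu_j$. The coefficient of $\delta^2$ in $\gamma B-A$ is therefore $2\gamma\{1-\cosh[(l_i-l_j)/2]\}<0$. So $\gamma B-A$ is concave in $\delta$, and its minimum on $[-\nu_i,\nu_j]$ is attained where one of the two points is empty. Repeating this step, we may assume that all occupied points are at least $y$ apart. Shrinking every gap to exactly $y$ then neither decreases $A$ nor increases $B$. It remains to bound $A/B$ for the points $l_i=iy$, $1\le i\le L$, with $L\ge2$ arbitrary.

\emph{The lattice problem.} The ratio $A/B$ attains a maximum $\gamma_*$ on the simplex of weights, and $0<\gamma_*\le1/2$ because $A\le B/2$. Closing any gaps in the support of a maximiser does not lower the ratio. We may therefore assume that $\nu_1,\dots,\nu_k>0$ for some $k\ge2$ and that all other weights vanish. Now $Z_\pm=\sum_jq^{\mp j}\nu_j$. Define
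\begin{equation}
G_i=\sum_{j=1}^kq^{|i-j|}\nu_j,\qquad \tilde\nu_i=G_i-\gamma_*\big(q^iZ_++q^{-i}Z_-\big),\qquad 0\le i\le k+1 .
\end{equation}
The stationarity conditions $\partial A/\partial\nu_i=\gamma_*\,\partial B/\partial\nu_i$ state that $\tilde\nu_i=\nu_i$ for $1\le i\le k$.

The operator $(DX)_i=(q+q^{-1})X_i-X_{i+1}-X_{i-1}$ annihilates $q^{\pm i}$ and satisfies $(DG)_i=(q^{-1}-q)\nu_i$. Applying it to $\tilde\nu$ gives $\tilde\nu_{i+1}+\tilde\nu_{i-1}=2\cos\theta\;\tilde\nu_i$ for $1\le i\le k$. Hence
\begin{equation}
\tilde\nu_i=c\cos(i\theta-\chi),\qquad 0\le i\le k+1,
\end{equation}
with $c>0$. The cosine is positive for $1\le i\le k$, and steps of size $\theta<\pi$ cannot jump over an interval on which it is non-positive. We can thus choose $\chi$ so that these $k$ angles lie in $(-\pi/2,\pi/2)$. With $\chi'=(k+1)\theta-\chi$, it follows that
\begin{equation}\label{eq:range}
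(k-1)\theta<\pi,\qquad|\chi-\chi'|<\pi .
\end{equation}

At the ends of the support we have $G_i=q^{-i}Z_-$ for $i=0,1$ and $G_i=q^iZ_+$ for $i=k,k+1$. Evaluating four combinations of $\tilde\nu$, first from the cosine form and then from the definition, gives
\begin{align}
\tilde\nu_1-q\tilde\nu_0&=c\sin\theta\,\sin\chi&&=(1-\gamma_*)Z_-\,q^{-1}(1-q^2),\nonumber\\
q\tilde\nu_1-\tilde\nu_0&=c\sin\theta\,\sin(\chi-\theta)&&=\gamma_*Z_+\,(1-q^2),\nonumber\\
\tilde\nu_k-q\tilde\nu_{k+1}&=c\sin\theta\,\sin\chi'&&=(1-\gamma_*)Z_+\,q^{k}(1-q^2),\nonumber\\
q\tilde\nu_k-\tilde\nu_{k+1}&=c\sin\theta\,\sin(\chi'-\theta)&&=\gamma_*Z_-\,q^{-k-1}(1-q^2).
\end{align}
All four expressions are positive. Dividing the second by the third and the fourth by the first, we find
\begin{equation}\label{eq:odds}
\frac{\gamma_*}{1-\gamma_*}=q^k\,\frac{\sin(\chi-\theta)}{\sin\chi'}=q^k\,\frac{\sin(\chi'-\theta)}{\sin\chi}.
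\end{equation}
Equality of the last two expressions is equivalent to $\sin(k\theta)\sin(\chi-\chi')=0$. By Eq.~\eqref{eq:range}, either $\chi=\chi'=(k+1)\theta/2$ or $k\theta=\pi$. In the second case $\sin\chi'=\sin(\chi-\theta)$, so the odds \eqref{eq:odds} equal $q^k$. In both cases they equal
\begin{equation}
R_k=q^k\,\frac{\sin[(k-1)\theta/2]}{\sin[(k+1)\theta/2]} .
\end{equation}

It remains to maximise $R_k$ over the integers $k\ge2$ with $(k-1)\theta<\pi$. The product formulas for sines give
\begin{equation}
R_{k+1}-R_k=\frac{2q^k\sin^2(\theta/2)\,\cos(k\theta/2)\,\cos[(k+1)\theta/2]}{\sin[(k+1)\theta/2]\,\sin[(k+2)\theta/2]} .
\end{equation}
If $k+1$ is in the allowed range, then $k\theta<\pi$, and every factor except $\cos[(k+1)\theta/2]$ is positive. Thus $R_{k+1}\ge R_k$ exactly when $(k+1)\theta\le\pi$. The maximum is $R_n=R$ with $n=\lfloor\pi/\theta\rfloor$. Hence $\gamma_*\le\gamma$, which proves Eq.~\eqref{eq:ceiling}.

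\emph{Equality.} Take the points $l_i=iy$ with the positive weights
\begin{equation}\label{eq:opt}
\nu_i=\cos\Big[\Big(i-\frac{n+1}2\Big)\theta\Big],\qquad1\le i\le n,
\end{equation}
and let $\hat\nu_i$ denote the same cosine for $0\le i\le n+1$. The sequence $G-\hat\nu$ is annihilated by $D$ on $1\le i\le n$ and is symmetric about $(n+1)/2$. Such sequences form a one-dimensional space, which is spanned by $q^iZ_++q^{-i}Z_-$. The weights \eqref{eq:opt} therefore satisfy the stationarity conditions with some constant $\gamma_*$, and $\tilde\nu=\hat\nu$. Multiplying these conditions by $\nu_i$ and summing shows that $\gamma_*=A/B$. Equation~\eqref{eq:odds}, with $k=n$ and $\chi=\chi'=(n+1)\theta/2$, then gives $A/B=\gamma$.

Finally, for $y\ge\ln4$ we have $R=R_2=q^2/(1+2q)$, so that $\gamma=q^2/(1+q)^2$. At $y=\ln4$ this uses $R_3=R_2$. For $y\to0$ we have $\theta=\sqrt y+O(y^{3/2})$ and $n\theta=\pi+O(\theta)$, so that $R=1-\pi\sqrt y/2+O(y)$. These are the forms quoted in the main text.

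\end{document}
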